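\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\cat}[2]{\mathbf{#1}_{\mathbf{#2}}}
\newcommand{\CC}{\mathbf{C}}

\begin{document}

\title[Direct limits and order intervals]{Direct limits of Banach lattices and the distance between order intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary 46M40; Secondary 46A40, 46B42}
\keywords{Banach lattice, direct limit, almost interval preserving map, order continuous norm, Hausdorff distance}

\begin{abstract}
Ding and de Jeu proved that the category of Banach lattices and contractive almost interval preserving lattice homomorphisms has direct limits, and that these inherit order continuity of the norm. We give an elementary proof, which also covers their existence theorems for vector lattices and normed lattices. It rests on one inequality for the Hausdorff distance between order intervals and uses no duality. The same inequality shows that a direct system of order continuous Banach lattices and almost interval preserving contractions has a direct limit, even when its maps are not lattice homomorphisms.
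\end{abstract}

\maketitle

\section{Introduction and overview}

\noindent Direct limits of vector lattices and lattice homomorphisms were constructed by Filter \cite{F}, and Van Amstel and Van der Walt \cite{AW} treated interval preserving lattice homomorphisms. Ding and de Jeu \cite{DJ} developed the normed theory. Their main theorem has two parts. First, every direct system of Banach lattices and contractive almost interval preserving lattice homomorphisms has a direct limit, which remains a direct limit in several related categories \cite[Theorem~4.5]{DJ}. Second, this limit is order continuous when all lattices in the system are \cite[Theorems~6.3 and~6.4]{DJ}.

For the first part, they transport the almost interval preserving property through commutative triangles and squares and along nested sublattices. For the second, they apply the universal property to a system of maps into the bidual of the limit. This requires the duality between almost interval preserving maps and lattice homomorphisms, and the theorem that a Banach lattice is order continuous precisely when it is an ideal in its bidual.

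The proof below needs none of these tools. Its starting point is that an almost interval preserving map $T$ satisfies
\[
h\bigl(T[0,x],[0,u]\bigr)\leq\norm{Tx-u}
\]
for all positive $x$ and $u$, where $h$ is the Hausdorff distance. Using this twice gives the universal property. Iterating it gives order continuity: once the first term of a decreasing positive sequence in the limit has been lifted to a lattice of the system with error less than $\eps$, the whole sequence lifts to a decreasing sequence in the \emph{same} lattice with the \emph{same} bound on the error.

\smallskip

\noindent Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:aip} contains the inequality and two consequences.

Section~\ref{sec:existence} proves the three existence theorems \cite[Theorems~4.1, 4.3, and~4.5]{DJ} together. The space that serves as the limit is the standard one, as in \cite{DJ}; the simplification is in the verification. One convention has to be corrected: the assertion about preordered Banach spaces is false unless their wedges are required to be closed (Remark~\ref{rem:wedge}).

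Section~\ref{sec:oc} deals with order continuity and completes the proof of the main theorem.

Section~\ref{sec:additional} is not needed for that proof. It answers, for systems of order continuous Banach lattices, one of the existence questions left open in \cite[Section~5]{DJ}.

\section{Preliminaries}\label{sec:prelim}

\noindent Vector spaces are real, vector lattices may be non-Archimedean, and contractions between normed spaces are linear. We use only the following basic facts, for which see \cite{AB,MN}. In a vector lattice, one has Birkhoff's inequality
\begin{equation}\label{eq:birkhoff}
\abs{a\wedge c-b\wedge c}\leq\abs{a-b},
\end{equation}
and likewise for suprema. In a normed lattice, the lattice operations are therefore continuous, and the positive cone and the order intervals are closed. The quotient of a vector lattice by an ideal is a vector lattice, with the quotient map a lattice homomorphism. The quotient of a Banach lattice by a closed ideal is a Banach lattice, and so is the completion of a normed lattice.

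A positive linear map $T$ between vector lattices is \emph{interval preserving} if $T[0,x]=[0,Tx]$ for all $x\geq0$. Between normed lattices, it is \emph{almost interval preserving} if $\overline{T[0,x]}=[0,Tx]$ for all $x\geq0$. A Banach lattice is \emph{order continuous} if $x_\alpha\downarrow0$ implies $\norm{x_\alpha}\to0$.

The Hausdorff distance between non-empty subsets of a normed space is
\[
h(A,B)=\max\Bigl\{\sup_{a\in A}\operatorname{dist}(a,B),\ \sup_{b\in B}\operatorname{dist}(b,A)\Bigr\}.
\]
It satisfies the triangle inequality, is not increased by contractions, and vanishes exactly when $\overline A=\overline B$.

A \emph{direct system} in a category consists of objects $E_i$, indexed by a non-empty directed set, and morphisms $\ph_{ji}\colon E_i\to E_j$ for $j\geq i$, with $\ph_{ii}=\mathrm{id}$ and $\ph_{kj}\ph_{ji}=\ph_{ki}$. Morphisms $\psi_i\colon E_i\to F$ are \emph{compatible} if $\psi_j\ph_{ji}=\psi_i$ for $j\geq i$. A \emph{direct limit} $(E,(\ph_i))$ is a compatible family $\ph_i\colon E_i\to E$ such that every compatible family has the form $\psi_i=\chi\ph_i$ for a unique morphism $\chi\colon E\to F$.

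We name categories as in \cite{DJ}. The symbols $\cat{VS}{}$, $\cat{NS}{}$, $\cat{BS}{}$ stand for vector, normed, and Banach spaces, and $\cat{VL}{}$, $\cat{NL}{}$, $\cat{BL}{}$ for the corresponding lattices. The prefix $\mathbf{PO}$ means that the spaces are preordered by a wedge, which we require to be closed for Banach spaces only. Morphisms are linear, and contractive when there is a norm. Subscripts require them to be positive ($\mathbf{Pos}$), lattice homomorphisms ($\mathbf{LH}$), interval preserving ($\mathbf{IP}$), or almost interval preserving ($\mathbf{AIP}$). The categories of metric and of complete metric spaces, with contractive maps, are $\cat{Met}{}$ and $\cat{ComMet}{}$. Inclusions and forgetful functors give three chains:
\begin{gather}
\cat{VL}{IPLH}\subset\cat{VL}{LH}\subset\cat{POVS}{Pos}\to\cat{VS}{}\to\cat{Set}{},\tag{V}\label{V}\\
\cat{NL}{IPLH}\subset\cat{NL}{AIPLH}\subset\cat{NL}{LH}\subset\cat{PONS}{Pos}\to\cat{NS}{}\to\cat{Met}{},\tag{N}\label{N}\\
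\cat{BL}{AIPLH}\subset\cat{BL}{LH}\subset\cat{POBS}{Pos}\to\cat{BS}{}\to\cat{ComMet}{}.\tag{B}\label{B}
\end{gather}

\section{Almost interval preserving linear maps}\label{sec:aip}

\noindent We begin with the inequality from the introduction, which is Birkhoff's inequality read as a statement about order intervals.

\begin{lemma}\label{lem:key}
Let $T\colon E\to F$ be an almost interval preserving map between normed lattices, and let $x\in E^+$ and $u\in F^+$. Then
\begin{equation}\label{eq:key}
h\bigl(T[0,x],[0,u]\bigr)\leq\norm{Tx-u}.
\end{equation}
In particular, if $\norm{Tx-u}<\eps$ and $v\in[0,u]$, then $\norm{Ty-v}<\eps$ for some $y\in[0,x]$.
\end{lemma}

\begin{proof}
Put $w=Tx$. If $v\in[0,u]$, then $v\wedge w\in[0,w]$, and \eqref{eq:birkhoff} gives
\[
\norm{v\wedge w-v}=\norm{v\wedge w-v\wedge u}\leq\norm{w-u}.
\]
By symmetry, $h([0,w],[0,u])\leq\norm{w-u}$. Finally, $T[0,x]$ is dense in $[0,w]$.
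\end{proof}

The next result is a version of \cite[Proposition~3.18]{DJ}. The longer approximation argument there also uses infima as above.

\begin{proposition}\label{prop:factor}
Let $\ph_i\colon E_i\to E$ be almost interval preserving maps between normed lattices such that $\bigcup_i\ph_i(E_i^+)$ is dense in $E^+$. Let $\chi$ be a contraction from $E$ into a normed lattice. If all $\chi\ph_i$ are almost interval preserving, then so is $\chi$.
\end{proposition}

\begin{proof}
By density, $\chi$ is positive. Let $u\in E^+$. For $x\in E_i^+$, inequality \eqref{eq:key} for $\ph_i$ and for $\chi\ph_i$ gives
\begin{align*}
h\bigl(\chi[0,u],[0,\chi u]\bigr)
&\leq h\bigl(\chi[0,u],\chi\ph_i[0,x]\bigr)+h\bigl(\chi\ph_i[0,x],[0,\chi u]\bigr)\\
&\leq2\norm{\ph_ix-u},
\end{align*}
and the right-hand side can be made arbitrarily small.
\end{proof}

The following lemma is used only to describe the structure of direct limits, in Theorem~\ref{thm:existence}(3) and in the proof of Theorem~\ref{thm:conditional}. For a single map it goes back to Bouras and Elbour; see \cite[Proposition~3.13]{DJ} and the reference there.

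\begin{lemma}\label{lem:ideal}
Let $\ph_i\colon E_i\to E$ be almost interval preserving maps between normed lattices, with ranges that are upward directed by inclusion. Then $J=\overline{\bigcup_i\ph_i(E_i)}$ is an ideal in $E$, with positive cone $P=\overline{\bigcup_i\ph_i(E_i^+)}$.
\end{lemma}

\begin{proof}
Clearly $J$ is a subspace and $P\subseteq J\cap E^+$. By Lemma~\ref{lem:key}, $u\in P$ implies $[0,u]\subseteq P$. As $\abs{\ph_ix}\leq\ph_i\abs{x}$, we get $\abs{\ph_ix}\in P$ for $x\in E_i$, and hence $\abs{u}\in P$ for all $u\in J$. Thus $J\cap E^+=P$. If $\abs{v}\leq\abs{u}$ with $u\in J$, then $v^\pm\in P$, so $v\in J$.
\end{proof}

\section{Direct limits: existence}\label{sec:existence}

\noindent The three chains can be treated together.

\begin{theorem}\label{thm:existence}
Let $\CC$ be a category of lattices in \eqref{V}, \eqref{N}, or \eqref{B}, or one of $\cat{VS}{}$, $\cat{NS}{}$, $\cat{BS}{}$. Every direct system in $\CC$ has a direct limit in $\CC$. For every such limit $(E,(\ph_i))$, the following hold.
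\begin{enumerate}
\item It is also a direct limit in each category to the right of $\CC$ in its chain.
\item The subspaces $\ph_i(E_i)$ increase with $i$. Their union equals $E$ for \eqref{V} and \eqref{N}, and is dense in $E$ for \eqref{B}.
\item For the categories of lattices, the $\ph_i(E_i)$ are vector sublattices. They are ideals if the subscript of $\CC$ is $\mathbf{IPLH}$, and their closures are ideals if it is $\mathbf{AIPLH}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Any two direct limits are compatibly isomorphic in $\CC$, so it suffices to construct one with these properties.

\emph{Step 1: the space.} For \eqref{V}, let $R$ be $\prod_jE_j$ modulo the families that are eventually zero. For \eqref{N}, give the bounded families the seminorm $\limsup_j\norm{x_j}$, and let $R$ be the normed space obtained by dividing out its kernel. For \eqref{B}, let $R$ be the completion of that space. If the $E_j$ are lattices, we have divided by an ideal, and $R$ is a vector, normed, or Banach lattice, respectively.

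For $x\in E_i$, let $\ph_ix\in R$ be the class of the family with entries $\ph_{ji}x$ for $j\geq i$ and $0$ elsewhere. The $\ph_i$ are linear and compatible, so their ranges increase. In the normed cases,
\begin{equation}\label{eq:norm}
\norm{\ph_ix}=\limsup_{j\geq i}\norm{\ph_{ji}x}\leq\norm{x}.
\end{equation}
Put $D=\bigcup_i\ph_i(E_i)$. Let $E=D$ for \eqref{V} and \eqref{N}, and $E=\overline D$ for \eqref{B}. Then (2) holds.

If the $\ph_{ji}$ are lattice homomorphisms, then so are the $\ph_i$. In this case $\ph_i(E_i)$, $D$, and $E$ are sublattices of $R$. Taking positive parts shows that $D^+=\bigcup_i\ph_i(E_i^+)$, and that this set is dense in $E^+$ for \eqref{B}.

\emph{Step 2: the factoring map.} Let $\psi_i\colon E_i\to F$ be compatible morphisms in the last category of the chain. We are forced to put $\chi(\ph_ix)=\psi_ix$. When comparing two values, we may assume, by passing to a later index, that the representatives $x$ and $y$ lie in the same $E_i$. For \eqref{V}, $\ph_ix=\ph_iy$ gives $\ph_{ji}x=\ph_{ji}y$ for some $j$, so $\psi_ix=\psi_iy$. For \eqref{N} and \eqref{B}, the identity $\psi_i=\psi_j\ph_{ji}$ and \eqref{eq:norm} give
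\[
d(\psi_ix,\psi_iy)\leq\limsup_{j\geq i}\norm{\ph_{ji}x-\ph_{ji}y}=\norm{\ph_ix-\ph_iy}.
\]
So $\chi$ is well defined on $D$, and contractive in the normed cases. For \eqref{B}, it extends uniquely to a contractive map on $E$.

If all $\psi_i$ are linear, then $\chi$ is linear on each $\ph_i(E_i)$, hence on $D$, hence on $E$. For a system of lattice homomorphisms, the same reasoning shows that $\chi$ is a lattice homomorphism when all $\psi_i$ are, and the description of $D^+$ shows that $\chi$ is positive when all $\psi_i$ are. This settles the categories whose definitions do not involve order intervals.

\emph{Step 3: order intervals.} Let the $\ph_{ji}$ be lattice homomorphisms, and fix $x\in E_i^+$. The truncation $\tau(v)=v^+\wedge\ph_ix$ maps $E$ onto $[0,\ph_ix]$, and
\begin{equation}\label{eq:trunc}
\tau(\ph_jz)=\ph_j(z^+\wedge\ph_{ji}x)\in\ph_j[0,\ph_{ji}x]\qquad(j\geq i,\ z\in E_j).
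\end{equation}

If the $\ph_{ji}$ are almost interval preserving, then \eqref{eq:trunc} gives $\tau(D)\subseteq\overline{\ph_i[0,x]}$. Since $\tau$ is continuous, $[0,\ph_ix]=\tau(E)\subseteq\overline{\ph_i[0,x]}$. So the $\ph_i$ are almost interval preserving. By Proposition~\ref{prop:factor}, $\chi$ is almost interval preserving when all $\psi_i$ are.

If $\CC$ is $\cat{VL}{IPLH}$ or $\cat{NL}{IPLH}$, then $E=D$, and \eqref{eq:trunc} gives $[0,\ph_ix]=\ph_i[0,x]$. When all $\psi_i$ are interval preserving, so is $\chi$, because $\chi[0,\ph_ix]=\psi_i[0,x]=[0,\chi\ph_ix]$ and every element of $E^+$ is such a $\ph_ix$.

This proves existence and (1). As for the ideals in (3), if $\ph_i$ is interval preserving and $\abs{v}\leq\abs{\ph_ix}$, then $v^\pm\in\ph_i[0,\abs{x}]$, so $v\in\ph_i(E_i)$. The statement about closures is Lemma~\ref{lem:ideal} for a single map.
\end{proof}

Truncations like the one in Step~3 also occur in the proofs of \cite[Proposition~2.1]{AW} and \cite[Propositions~3.14 and~3.16]{DJ}. Formula \eqref{eq:norm}, which here holds by definition, is recorded in a footnote in \cite{DJ}.

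\begin{remark}\label{rem:wedge}
For $\cat{POBS}{Pos}$, Step~2 passes from $D^+$ to its closure, and so uses that the wedge of $F$ is closed. The conventions of \cite{DJ} do not require this, but the statement fails without it. Indeed, $c_0$ is the direct limit in $\cat{BL}{AIPLH}$ of its ideals $E_n=\operatorname{span}\{e_1,\dots,e_n\}$. Let $F$ be $c_0$ with the wedge of finitely supported non-negative sequences. The inclusions $E_n\to F$ are positive contractions, whereas the only continuous factoring map, the identity $c_0\to F$, is not positive.
\end{remark}

\section{Direct limits and order continuity}\label{sec:oc}

\noindent We use the classical sequential form of order continuity (see \cite[Theorem~2.4.2]{MN}). Its usual proof is included to show that nothing deeper is involved.

\begin{lemma}\label{lem:seq}
A Banach lattice is order continuous if and only if every decreasing sequence of positive elements is Cauchy.
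\end{lemma}

\begin{proof}
Assume order continuity. Let $(x_n)$ be decreasing and positive, and let $L$ be its set of lower bounds. The set $A=\{x_n-l:n\geq1,\ l\in L\}$ is positive and downward directed. If $w$ is a lower bound of $A$, then $L+w\subseteq L$. As $0\in L$, this gives $kw\leq x_1$ for all $k\geq1$, so $w\leq0$. Hence $A\downarrow0$, and $A$ has elements of arbitrarily small norm. Since $\abs{x_p-x_q}\leq x_n-l$ for $p,q\geq n$, the sequence is Cauchy.

Conversely, assume the condition, and let $x_\alpha\downarrow0$. This net is Cauchy, for otherwise we could select from it a decreasing sequence that is not. As the cone is closed, its limit is its infimum $0$.
\end{proof}

The next argument replaces the passage to biduals.

\begin{proposition}\label{prop:oc}
Let $\ph_i\colon E_i\to E$ be almost interval preserving maps between Banach lattices such that $\bigcup_i\ph_i(E_i^+)$ is dense in $E^+$. If all $E_i$ are order continuous, then $E$ is order continuous.
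\end{proposition}

\begin{proof}
Let $u_1\geq u_2\geq\dots\geq0$ in $E$, and let $\eps>0$. Choose $i$ and $x_1\in E_i^+$ with $\norm{\ph_ix_1-u_1}<\eps$. Repeated use of Lemma~\ref{lem:key} gives $x_1\geq x_2\geq\dots\geq0$ in $E_i$ with
\[
\norm{\ph_ix_n-u_n}<\eps\qquad\text{for all }n.
\]
The sequence $(x_n)$ is Cauchy and $\ph_i$ is continuous,\footnote{Positive maps between Banach lattices are always continuous; in our applications the $\ph_i$ are contractions.} so $\limsup_{m,n}\norm{u_m-u_n}\leq2\eps$. Hence $(u_n)$ is Cauchy, and Lemma~\ref{lem:seq} applies.
\end{proof}

We have arrived at \cite[Theorem~6.4]{DJ}.

\begin{theorem}\label{thm:main}
Every direct system in $\cat{BL}{AIPLH}$ has a direct limit in that category. If the system consists of order continuous Banach lattices, then each of its direct limits is order continuous.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:existence}, a direct limit exists, and $\bigcup_i\ph_i(E_i)$ is dense in every direct limit $E$. Since $(\ph_ix)^+=\ph_i(x^+)$, the set $\bigcup_i\ph_i(E_i^+)$ is dense in $E^+$. Apply Proposition~\ref{prop:oc}.
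\end{proof}

The first case of the following result is \cite[Theorem~6.3]{DJ}. The other two are not covered there and need no extra work.

\begin{theorem}\label{thm:conditional}
Let $\CC$ be $\cat{BL}{AIP}$, $\cat{BL}{IP}$, or $\cat{BL}{IPLH}$. If a direct system of order continuous Banach lattices in $\CC$ has a direct limit $(E,(\ph_i))$ in $\CC$, then $E$ is order continuous.
\end{theorem}

\begin{proof}
Take $J$ and $P$ as in Lemma~\ref{lem:ideal}. The quotient homomorphism $q\colon E\to E/J$ is interval preserving, since $u\geq0$ and $0\leq qv\leq qu$ imply $qv=q(v^+\wedge u)$. Thus $q$ and the zero map are morphisms in $\CC$ that agree after composition with each $\ph_i$. By uniqueness, $q=0$. Hence $E=J$ and $E^+=P$, and Proposition~\ref{prop:oc} applies.
\end{proof}

\begin{remark}
For inclusion maps, Proposition~\ref{prop:oc} says that a Banach lattice is order continuous when a union of order continuous closed ideals is dense in it. This special case is a form of the familiar fact that the order continuous part of a Banach lattice is closed (see \cite[Section~2.4]{MN}). It is \cite[Corollary~6.6]{DJ}, the only consequence of direct limits used in the application to Banach function spaces in \cite[Theorem~6.8]{DJ}.
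\end{remark}

\section{Direct limits: an additional result}\label{sec:additional}

\noindent Ding and de Jeu leave open whether $\cat{BL}{AIP}$ has all direct limits. They exhibit a system on $\ell^p$ for which the standard construction succeeds when $p<\infty$ and fails when $p=\infty$ \cite[Examples~5.5 and~5.7]{DJ}. We do not settle the general question, but the lifting argument shows that the construction always succeeds for order continuous lattices. The existence hypothesis in \cite[Theorem~6.3]{DJ} is therefore redundant.

\begin{theorem}
Every direct system of order continuous Banach lattices in $\cat{BL}{AIP}$ has a direct limit in $\cat{BL}{AIP}$. It is order continuous, and it is also a direct limit in $\cat{BS}{}$.
\end{theorem}

\begin{proof}
Let $(E,(\ph_i))$ be the direct limit in $\cat{BS}{}$ from the proof of Theorem~\ref{thm:existence}. Then $E$ is a closed subspace of the Banach lattice $R$, and the $\ph_i$ are positive contractions. Put $P=\overline{\bigcup_i\ph_i(E_i^+)}\subseteq E\cap R^+$. For $x\in E_i$ and $j\geq i$, write $x_j=\ph_{ji}x$.

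We claim that $\abs{\ph_ix}\in P$. If not, its distance to $P$ exceeds $3\eps$ for some $\eps>0$. Suppose that $a\in E_i^+$ and $j\geq i$ satisfy
\[
\bigl\lVert\ph_{ji}a-\abs{x_j}\bigr\rVert<\eps,
\]
as $a=\abs{x}$ and $j=i$ do. Since $\bigl\lVert\ph_j\abs{x_j}-\abs{\ph_ix}\bigr\rVert>3\eps$, there is a $k\geq j$ for which $u=\ph_{kj}\abs{x_j}$ and $v=\abs{x_k}$ satisfy $\norm{u-v}>3\eps$. We have $0\leq v\leq u$ and $\norm{\ph_{ki}a-u}<\eps$, so Lemma~\ref{lem:key} gives $a'\in[0,a]$ with $\norm{\ph_{ki}a'-v}<\eps$. Then $\norm{a-a'}>\eps$, and the argument can be repeated with $(a',k)$ in place of $(a,j)$. This produces a decreasing positive sequence in $E_i$ that is not Cauchy, contrary to Lemma~\ref{lem:seq}.

By continuity, $\abs{w}\in P$ for all $w\in E$. Hence $E$ is a Banach sublattice of $R$, with $E^+=P$.

To see that $\ph_i\colon E_i\to E$ is almost interval preserving, let $x\in E_i^+$, let $v\in E$ with $0\leq v\leq\ph_ix$, and let $\eps>0$. Choose $j\geq i$ and $z\in E_j$ with $\norm{v-\ph_jz}<\eps$. The truncation $\tau(w)=w^+\wedge\ph_ix$ is contractive and fixes $v$, so $\norm{\ph_jz-\tau(\ph_jz)}<2\eps$. Thus $\norm{z_k-z_k^+\wedge x_k}<2\eps$ for some $k\geq j$. As $z_k^+\wedge x_k\in[0,\ph_{ki}x]$, there is a $y\in[0,x]$ with $\norm{z_k-\ph_{ki}y}<2\eps$. Applying $\ph_k$ gives $\norm{v-\ph_iy}<3\eps$, as required.

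Proposition~\ref{prop:factor} now yields the universal property in $\cat{BL}{AIP}$, and Proposition~\ref{prop:oc} yields order continuity.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AB}
C.\,D. Aliprantis and O. Burkinshaw, \emph{Positive operators}, Springer, Dordrecht, 2006.

\bibitem{AW}
W. van Amstel and J.\,H. van der Walt, \emph{Limits of vector lattices}, J. Math. Anal. Appl. \textbf{531} (2024), art.~127770; arXiv:2207.05459.

\bibitem{DJ}
C. Ding and M. de Jeu, \emph{Direct limits in categories of normed vector lattices and Banach lattices}, Positivity \textbf{27} (2023). Results are cited by their numbers in the arXiv version.

\bibitem{F}
W. Filter, \emph{Inductive limits of Riesz spaces}, in: Generalized functions, convergence structures, and their applications (Dubrovnik, 1987), Plenum, New York, 1988.

\bibitem{MN}
P. Meyer-Nieberg, \emph{Banach lattices}, Universitext, Springer, Berlin, 1991.

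\end{thebibliography}

\end{document}
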